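\documentclass[12pt,reqno]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{mathtools}
\usepackage[shortlabels]{enumitem}
\usepackage{amssymb}
\usepackage{amsthm}
\usepackage[colorlinks, breaklinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{rem}{Remark}[section]
\newtheorem{prob}{Problem}[section]

\newcommand{\PSH}{\operatorname{PSH}}
\newcommand{\ddc}{dd^c}

\title[Extension by Perron's method]{Extension of quasi-plurisubharmonic functions by Perron's method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{32U05, 32Q15, 53C55}
\keywords{quasi-plurisubharmonic function, K\"ahler current, extension theorem, Perron's method}

\begin{document}

\begin{abstract}
Let $V$ be a closed complex submanifold of a compact Hermitian manifold $(X,\omega)$. Ning, Pang, Sun, Wang and Zhou recently showed that every $\omega|_V$-plurisubharmonic function on $V$ extends to an $\omega$-plurisubharmonic function on $X$. We give a short proof based on one Perron envelope. It needs no global regularization theorem and no tubular neighborhood of $V$.
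\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(X,\omega)$ be a compact Hermitian manifold, let $V\subset X$ be a nonempty closed complex submanifold, and write $\omega_V:=\omega|_V$ and $\ddc=\frac{i}{\pi}\partial\bar\partial$. A function $u$ with values in $[-\infty,+\infty)$ is \emph{$\omega$-psh} if it is locally a plurisubharmonic (psh) function plus a smooth one, and $\omega+\ddc u\geq0$. We write $\PSH(X,\omega)$ for the set of $\omega$-psh functions $u\not\equiv-\infty$ on $X$, and $\PSH(X,\omega,\delta)$ for the subset on which $\omega+\ddc u\geq\delta\omega$.

For K\"ahler metrics, the following question goes back to Coman--Guedj--Zeriahi.

\begin{prob}[{\cite{CGZ13}, \cite[Problem 37]{DGZ16}}]\label{prob}
Is the restriction to $V$ of a suitable function in $\PSH(X,\omega)$ equal to any prescribed function in $\PSH(V,\omega_V)$?
\end{prob}

A positive answer was found for Hodge classes in \cite{CGZ13}, and for classes in the real N\'eron--Severi space in \cite{CGZ22}. For strictly positive currents, Collins--Tosatti \cite{CT14} handled analytic singularities, and Ning--Wang--Zhou \cite{NWZ24} handled arbitrary singularities when $V$ is a holomorphic retract of a neighborhood. Ning--Pang--Sun--Wang--Zhou \cite{NPSWZ} then settled Problem~\ref{prob} completely. Our purpose is to give a simpler proof of their two theorems.

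\begin{thm}[\cite{NPSWZ}]\label{thm:main}
For each $\varphi\in\PSH(V,\omega_V)$ there is $\Phi\in\PSH(X,\omega)$, finite on $X\setminus V$, with $\Phi|_V=\varphi$.
\end{thm}

The version for K\"ahler currents follows by rescaling $\omega$.

\begin{thm}[\cite{NPSWZ}]\label{thm:strict}
If $\varphi\in\PSH(V,\omega_V,\varepsilon)$ with $0<\varepsilon<1$, then $\Phi$ can be taken in $\PSH(X,\omega,\varepsilon)$. In particular, when $\omega$ is K\"ahler, each K\"ahler current in the class $[\omega_V]$ extends to a K\"ahler current in the class $[\omega]$.
\end{thm}

\begin{rem}
As in \cite{NPSWZ}, we obtain $\Phi$ from a decreasing sequence of functions $G_j$ on $X$, and we use a function with poles along $V$ to keep each $G_j$ below the previous one. In \cite{NPSWZ} the restriction $G_j|_V$ is prescribed. It is produced by the global regularization theorem on $V$ \cite{Dem92,BK07}, extended to a neighborhood by means of the Hessian of $\operatorname{dist}(\cdot,V)^2$, and then patched into $G_{j-1}$, with a strict positivity constant carried through the induction.

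Here $G_j|_V$ is only required to lie between two bounds. One envelope argument (Lemma~\ref{lem:key}) then replaces the regularization, the local extension and the patching, and $G_j$ need not be smooth or strictly $\omega$-psh. The only smoothing we use is convolution in a single coordinate ball.
\end{rem}

\begin{rem}
The local modification in Lemma~\ref{lem:key} is the bump construction of Perron's method, performed at a maximum point as in the theory of viscosity solutions \cite{Ish87,CIL92}. Gluing by maxima is Richberg's technique \cite{Ric68}. Envelopes have been used to approximate psh functions by Harvey--Lawson--Pli\'s \cite{HLP16} and by Cho--Choi \cite{CC}. Lower semicontinuous suprema and convex combinations with a singular potential also appear together in \cite[Lemma 3.2]{Qin}. None of these results is used below. What we add is an obstacle that jumps along $V$, for which the envelope performs the approximation and the extension at once.
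\end{rem}

\section{Preliminaries}

We allow $\omega$-psh functions to be identically $-\infty$ on connected components. In particular, $\varphi$ in Theorem~\ref{thm:main} may be $-\infty$ on some components of $V$, as in \cite{CGZ22,NPSWZ}. This is excluded for the potential of a current, and currents are restricted to $V$ by restricting their potentials. Let $\mathcal P$ denote the set of \emph{real-valued continuous} $\omega$-psh functions on $X$. It contains the constants.

The following elementary facts will be used.
\begin{enumerate}[label=(\roman*)]
\item Being $\omega$-psh is a local property, preserved by finite maxima, convex combinations and decreasing limits. This reduces to the psh case, since $u$ is $\omega$-psh if and only if $u+\rho$ is psh for every locally defined smooth $\rho$ with $\ddc\rho\geq\omega$.
\item If $B\Subset D\subset\mathbb C^n$ are balls and $\psi\not\equiv-\infty$ is psh on $D$, then convolution gives smooth psh functions on a neighborhood of $\overline B$ that decrease to $\psi$.
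\item (Dini's argument.) Let $(v_\alpha)$ be a downward directed family of upper semicontinuous functions on a compact set $K$. If $\inf_\alpha v_\alpha<0$ at each point of $K$, then some $v_\alpha$ is negative on all of $K$. Indeed, the sets $\{v_\alpha<0\}$ form a directed open cover of $K$.
\end{enumerate}

The next lemma is a weak form of \cite[Lemma 2.1]{DP04}. We include its short proof.

\begin{lem}\label{lem:pole}
There is an $\omega$-psh function $F$ on $X$ such that $e^F$ is continuous and $\{F=-\infty\}=V$.
\end{lem}

\begin{proof}
Choose finitely many open sets $\Omega_i'\Subset\Omega_i$, with the $\Omega_i'$ covering $X$, such that near $\overline{\Omega_i}$ the ideal sheaf of $V$ is generated by the components of a holomorphic map $f_i$. Any two systems of generators are locally holomorphic combinations of each other. By compactness there is therefore $A>0$ with $|f_i|\leq e^A|f_j|$ on $\overline{\Omega_i}\cap\overline{\Omega_j}$ for all $i,j$. Take $\chi_i\in\mathcal C_c^\infty(\Omega_i)$ equal to $1$ on $\Omega_i'$, take $\varepsilon>0$ with $\varepsilon A\,\ddc\chi_i\geq-\omega$ for all $i$, and set
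\[
F(x):=\varepsilon\max_{i:\,x\in\Omega_i}\bigl\{\log|f_i(x)|+A\chi_i(x)\bigr\}.
\]
Let $x_0\in\Omega_j'$. If $x_0\in\partial\Omega_i$, then $\chi_i=0$ and $\chi_j=1$ near $x_0$, so the $i$-th term, where present, is at most the $j$-th. Hence near $x_0$ the maximum may be taken over the fixed set $\{i:x_0\in\Omega_i\}$, and all the assertions follow.
\end{proof}

\section{Dominated envelope lemma}

This section contains the main step. We lower a function of $\mathcal P$ until it lies below a given bound on $V$, while keeping it above $t\varphi$.

\begin{lem}\label{lem:key}
Let $\varphi\in\PSH(V,\omega_V)$ and $0<t<1$. Let $G\in\mathcal P$ and $h\in\mathcal C^0(V,\mathbb R)$ satisfy $t\varphi<\min\{G,h\}$ on $V$. Then there is $u\in\mathcal P$ such that
\[
u<G\quad\text{on }X,\qquad t\varphi<u<h\quad\text{on }V.
\]
\end{lem}

\begin{proof}
Put $g:=\min\{G,h\}$ on $V$ and $g:=G$ on $X\setminus V$. Since $V$ is closed, $g$ is lower semicontinuous. Define
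\[
\mathcal F:=\{u\in\mathcal P: u<g\text{ on }X\},\qquad P:=\sup_{u\in\mathcal F}u.
\]
The family $\mathcal F$ is stable under finite maxima and contains any constant $c<\min_Xg$. Thus $c\leq P\leq g$, and $P$ is lower semicontinuous, being a supremum of continuous functions. By (iii), applied to the functions $t\varphi-u$ with $u\in\mathcal F$, it is enough to prove that $P>t\varphi$ on $V$.

\smallskip
\emph{Step 1: $P=g$ on $X\setminus V$.}
Take $F$ from Lemma~\ref{lem:pole} and subtract a constant so that $F<G$. For $0<\lambda<1$, the function
\[
\max\{(1-\lambda)G+\lambda F,\ c\}
\]
lies in $\mathcal P$, equals $c$ on $V$, and is less than $G$. So it belongs to $\mathcal F$. As $\lambda\to0$, it tends to $G=g$ at each point of $X\setminus V$.

\smallskip
\emph{Step 2: $P>t\varphi$ on $V$.}
Suppose not. Then the upper semicontinuous function $t\varphi-P$ attains a maximum $m\geq0$ on $V$, say at $p$. In particular $\varphi(p)$ is finite. We shall construct a member of $\mathcal F$ that exceeds $P$ at $p$.

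Fix $s\in(t,1)$, and take coordinates $z$ centered at $p$ in which $V$ is a linear subspace. After a linear change we have $\omega=\frac{1+s}{2}\,\ddc|z|^2$ at $p$. Hence, on a small ball $D$ centered at $p$,
\begin{equation}\label{eq:freeze}
s\,\ddc|z|^2\leq\omega\leq\ddc|z|^2.
\end{equation}
By the second inequality, $\varphi+|z|^2$ is psh on $D\cap V$. Composing it with the orthogonal projection $D\to D\cap V$ extends it to a psh function $\psi$ on $D$. Set
\[
w:=t\psi-s|z|^2-m.
\]
By the choice of $m$ and $p$,
\begin{equation}\label{eq:touch}
w=t\varphi-m-(s-t)|z|^2\leq P-(s-t)|z|^2\quad\text{on }D\cap V,
\qquad w(p)=P(p).
\end{equation}
Moreover $w(p)\leq t\varphi(p)<g(p)$. As $w-g$ is upper semicontinuous, there is a ball $B\Subset D$ centered at $p$ with $w<g$ on $\overline B$. It follows that $w<P$ on $\partial B$: on $\partial B\cap V$ by \eqref{eq:touch}, and on $\partial B\setminus V$ by Step~1.

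By (ii), choose smooth psh functions $\psi_k\searrow\psi$ near $\overline B$, and put
\[
w_k:=t\psi_k-s|z|^2-m+\tfrac1k.
\]
These functions are $\omega$-psh by the first inequality in \eqref{eq:freeze}. They decrease to $w$, and $w_k(p)>P(p)$. By (iii), we can fix $k$ so large that $w_k<g$ on $\overline B$ and $w_k<P$ on $\partial B$. By (iii) again, some $u\in\mathcal F$ satisfies $w_k<u$ on $\partial B$. Then
\[
u':=\begin{cases}
\max\{u,w_k\}&\text{on }B,\\
u&\text{on }X\setminus B
\end{cases}
\]
agrees with $u$ near $\partial B$, so $u'\in\mathcal P$. Since $u'<g$, we have $u'\in\mathcal F$. But $u'(p)\geq w_k(p)>P(p)$, a contradiction.
\end{proof}

\section{Proof of Main Theorems}

It remains to iterate Lemma~\ref{lem:key}.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
We may assume $\varphi<0$. Since $\varphi$ is upper semicontinuous, there are continuous functions $h_j>\varphi$ on $V$ converging pointwise to $\varphi$. Put $t_j:=j/(j+1)$ and $G_0:=0$. For $j\geq1$ we choose $G_j\in\mathcal P$ inductively so that
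\begin{equation}\label{eq:squeeze}
G_j<G_{j-1}\quad\text{on }X,\qquad t_j\varphi<G_j<t_jh_j\quad\text{on }V.
\end{equation}
Lemma~\ref{lem:key}, with $t=t_j$, $G=G_{j-1}$ and $h=t_jh_j$, provides $G_j$ as long as $t_j\varphi<G_{j-1}$ on $V$. This holds for $j=1$ because $\varphi<0$, and for $j\geq2$ because $t_j\varphi\leq t_{j-1}\varphi<G_{j-1}$.

The decreasing limit of the $G_j$ is $\omega$-psh, and it equals $\varphi$ on $V$ by \eqref{eq:squeeze}. With $F$ from Lemma~\ref{lem:pole}, the function $\Phi:=\max\{\lim_jG_j,F\}$ is $\omega$-psh, is finite on $X\setminus V$, and restricts to $\varphi$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:strict}]
We have $\PSH(X,\omega,\varepsilon)=\PSH(X,(1-\varepsilon)\omega)$, and likewise on $V$. So the first assertion is Theorem~\ref{thm:main} for the metric $(1-\varepsilon)\omega$. A K\"ahler current in $[\omega_V]$ has the form $\omega_V+\ddc\varphi$ with $\varphi\in\PSH(V,\omega_V,\varepsilon)$ for some $0<\varepsilon<1$, and $\omega+\ddc\Phi$ extends it.
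\end{proof}

\begin{rem}
The case $V=X$ is allowed, and Step~1 is then empty. In that case the argument reproves that every $\omega$-psh function is a decreasing limit of continuous ones.
\end{rem}

\begin{rem}
The proof applies equally to a closed analytic subset $V\subset X$. Here $\varphi$ is called $\omega_V$-psh if, for each locally defined smooth $\rho$ on $X$ with $\ddc\rho\geq\omega$, the function $\varphi+\rho$ is locally the restriction of a psh function. Smoothness of $V$ was used only to obtain the maps $f_i$ and the function $\psi$. The former exist by Cartan's coherence theorem, and the latter by definition. We claim no priority for this case: it is announced in \cite{NPSWZ}, whose arXiv record also carries a title referring to compact reduced complex spaces. Our comparisons are with the text on manifolds, the only one we have seen.
\end{rem}

\end{document}
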